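# Estimating an Unknown Transformation in Linear Models with Arbitrarily Many Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Box–Cox model assumes that a monotone transformation of the response follows a normal linear model. In panel, matched and network data, the number $p$ of regression coefficients is comparable with the sample size $n$, and maximum likelihood can then be inconsistent for the transformation. We show that this incidental parameter problem has a solution for every design. Weighting each Jacobian term by one minus its leverage gives a convex criterion whose expectation is minimized exactly at the true transformation. For parametric families, the resulting estimator is asymptotically normal whenever $p/n$ stays away from one. For a completely unspecified transformation, a rank version attains the rate $(n-p)^{-1/2}$ up to logarithmic factors, even when $p/n\to1$. It needs no smoothness of the transformation and no structure in the design. A lower bound shows that, design by design, only the logarithmic factors can be improved.

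## 1 Introduction

Transforming a response to additivity and normality is a standard step in regression analysis (Box and Cox, 1964). We consider the model

$$H(Y_i)=\mu_i+\varepsilon_i,\qquad i=1,\ldots,n,\qquad \mu=X\beta,\tag{1}$$

where $H$ is an unknown continuous increasing bijection from an interval onto $\mathbb R$ and the $\varepsilon_i$ are independent $N(0,1)$. The error scale is absorbed in $H$. The fixed matrix $X$ has rank $p$ and its column space contains the constants, so $H$ is determined only up to an additive constant. Let $M$ be the projection onto the orthogonal complement of that space, and put

$$w_i=M_{ii},\qquad N=\sum_{i=1}^nw_i=n-p.$$

Thus $1-w_i$ is the leverage of observation $i$, and $N$ is the number of residual degrees of freedom. After $\beta$ is profiled out, maximum likelihood selects a transformation $G$ by minimizing

$$\frac12\|MG(Y)\|^2-\sum_{i=1}^n\log G'(Y_i).\tag{2}$$

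For fixed $p$, estimation of $H$ is well understood in both parametric and nonparametric forms; see Bickel and Doksum (1981), Horowitz (1996) and Zeng and Lin (2007). Many applications, however, have a separate effect for each unit. In the wage model of Abowd et al. (1999), for example, every worker and every firm has an effect, and most effects enter only a few observations. If the transformation is known, there is a theory for general designs of this kind (Kline et al., 2020). If it is unknown, one faces a nonlinear version of the problem of Neyman and Scott (1948).

Several special cases have been treated. With a single family of unit effects, within-unit comparisons remove the nuisance parameters, even when the error law is unknown (Abrevaya, 1999; Horowitz and Lee, 2004; Botosaru et al., 2023). Bias corrections for two-way effects require many observations per effect (Fernández-Val and Weidner, 2016). Klaassen et al. (2022) allow large $p$ under sparsity. Functional differencing supplies moment conditions for parametric models, including models on networks (Bonhomme, 2012; Bonhomme and Dano, 2024), but the existence of such conditions does not by itself give identification. To our knowledge, it has remained open whether $H$ can be estimated consistently for a general design when $p/n$ does not tend to zero, and what the best possible rate is.

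We answer both questions for model (1). We multiply the $i$th Jacobian term in (2) by $w_i$, which removes the bias exactly and preserves convexity. Our main result concerns a rank version of this criterion. For bounded means and any design with $N\ge(\log n)^9$, its minimizer estimates $H$ uniformly on compact sets with error $O_p\{N^{-1/2}(\log n)^{9/2}\}$. No estimator has error of smaller order than $N^{-1/2}$ for any such design. Hence, up to logarithms, the design affects the minimax rate only through $n-p$.

Section 2 introduces the criterion and treats parametric families. Section 3 contains the nonparametric results, Section 4 gives examples, and Section 5 concludes. All proofs are in the Appendix.

## 2 Leverage-Adjusted Profile Likelihood

### *2.1 Adjusted criterion*

An observation with $w_i=0$ corresponds to a zero row of $M$ and may be discarded, so we assume $w_i>0$ throughout. Define

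$$L(G)=\frac12\|MG(Y)\|^2-\sum_{i=1}^nw_i\log G'(Y_i).\tag{3}$$

We write $z=H(Y)$ and $\rho(r)=r-1-\log r\ge0$. A function is called *exponentially bounded* if its absolute value is at most $Ce^{C|x|}$ for some $C$.

**Theorem 1.** *Let $G$ and $H$ have continuous positive derivatives, and put $\gamma=G\circ H^{-1}$. If $\gamma$, $\gamma'$ and $\log\gamma'$ are exponentially bounded, then for every $X$ and $\beta$,*

$$\mathrm E\{L(G)-L(H)\}=\frac12\mathrm E\|M\{\gamma(z)-z\}\|^2+\sum_{i=1}^nw_i\,\mathrm E\rho\{\gamma'(z_i)\}.\tag{4}$$

*The right side vanishes if and only if $G-H$ is constant.*

The identity rests on Gaussian integration by parts (Stein, 1981). Correcting a profile likelihood for nuisance parameters is a classical idea (Cox and Reid, 1987; McCullagh and Tibshirani, 1990), and convexity of (2) in $G$ is also known (Hothorn et al., 2018). The point of (4) is that the correction is exact, does not involve $\beta$, and identifies $H$ globally.

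### *2.2 Class of transformations*

Let $\{H_\theta:\theta\in\Theta\}$ be a family of functions with positive derivatives, and suppose $H=H_{\theta_0}$. Put $\gamma_\theta=H_\theta\circ H^{-1}$ and $\psi=\partial_\theta\gamma_\theta|_{\theta=\theta_0}$.

**Assumption 1.** (Family of transformations)

1. $\Theta\subset\mathbb R^d$ is compact and convex, and $\theta_0$ is an interior point.
2. The functions $\gamma_\theta(x)$ and $\log\gamma_\theta'(x)$ have continuous partial derivatives in $(\theta,x)$ up to order four. These functions and derivatives are exponentially bounded in $x$, uniformly in $\theta$.
3. We have $\gamma_\theta'\not\equiv1$ for $\theta\ne\theta_0$, and the coordinates of $\psi'$ are linearly independent functions.

The growth condition is of the type used by Sugasawa and Kubokawa (2017). Only the true transformation needs to have range $\mathbb R$, so the Box–Cox family is covered when the truth is the logarithm.

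Typically $H_\theta=T_\lambda/\sigma$ with $\theta=(\lambda,\sigma)$. Minimizing (3) over $\sigma$ leaves

$$\frac N2\log\|MT_\lambda(Y)\|^2-\sum_{i=1}^nw_i\log T_\lambda'(Y_i).\tag{5}$$

Maximum likelihood uses (5) with every $w_i$ replaced by $N/n$. The two methods therefore give the same estimate of $\lambda$ when all leverages are equal.

### *2.3 Large sample properties*

**Assumption 2.** (Sequence of designs) There are constants $B,c>0$ such that $\max_i|\mu_i|\le B$ and $N\ge cn$.

Let $\hat\theta$ minimize $L(H_\theta)$. Let $\Psi$ be the matrix with rows $\psi(z_i)^t$, and define

$$J_n=\mathrm E\Big[\Psi^tM\Psi+\sum_iw_i\psi'(z_i)\psi'(z_i)^t\Big],\qquad V_n=\mathrm E\Big[\Psi^tM\Psi+\sum_{i,j}M_{ij}^2\psi'(z_i)\psi'(z_j)^t\Big].$$

The estimators $\hat J$ and $\hat V$ are obtained by dropping the expectations and replacing $\psi(z_i)$ and $\psi'(z_i)$ with $\partial_\theta H_\theta(Y_i)$ and $\partial_\theta\log H_\theta'(Y_i)$ at $\hat\theta$.

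**Theorem 2.** *Suppose that Assumptions 1 and 2 hold.*

*(i) The eigenvalues of $J_n/n$ and $V_n/n$ stay bounded away from zero and infinity, $V_n\preceq J_n$, and*

$$V_n^{-1/2}J_n(\hat\theta-\theta_0)\to N(0,I_d)\quad\text{in distribution}.$$

*Moreover, $\hat J-J_n$ and $\hat V-V_n$ are $o_p(n)$.*

*(ii) Both $J_n$ and $V_n$ differ by $O(p)$ from the Fisher information for $\theta$ with $\beta$ as a nuisance parameter.*

*(iii) Let $H_\theta=T_\lambda/\sigma$ with scalar $\lambda$, and let $\psi_\lambda$ be the corresponding coordinate of $\psi$. The maximum likelihood estimator of $\lambda$ is inconsistent unless*

$$b_n=\frac1N\sum_{i=1}^n\Big(w_i-\frac Nn\Big)\mathrm E\psi_\lambda'(z_i)\to0.$$

By (i), intervals based on $\hat J^{-1}\hat V\hat J^{-1}$ are asymptotically exact, and those based on $\hat J^{-1}$ are conservative. By (ii), the adjustment loses no asymptotic efficiency when $p=o(n)$.

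## 3 Nonparametric Estimation of the Transformation

### *3.1 Rank-based estimator*

We now leave $H$ unspecified. Let the subscript $(k)$ refer to the observation whose response has rank $k$. For a vector $x$ ordered in the same way as $Y$, write $g_k(x)=x_{(k+1)}-x_{(k)}$. Put $\ell=\log n$ and $\eta=\ell^2$. Replacing derivatives by spacings, as in Cheng and Amin (1983) and Ranneby (1984), we minimize

$$F(x)=\frac12\|Mx\|^2+\eta\sum_{k=1}^{n-1}g_k(x)-\sum_{k=1}^{n-1}w_{(k)}\log g_k(x).\tag{6}$$

The middle term controls the extreme spacings. As a function of the positive spacings, $F$ is strictly convex and coercive. It therefore has a minimizer $\hat z$, unique up to an additive constant. We define

$$\hat H(y)=\sum_{k<n:\,Y_{(k)}<y}g_k(\hat z).$$

The vector $\hat z$ depends on the responses only through their ranks, and there is no bandwidth or basis to choose.

### *3.2 Error bound for arbitrary designs*

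Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The function

$$f(s)=\sum_{i=1}^nw_i\varphi(s-\mu_i)$$

integrates to $N$ and describes how the residual degrees of freedom are distributed along the latent scale. For $y'<y$, put

$$\delta(y',y)=\frac{\ell^9}{\eta+\min\{f(s):H(y')\le s\le H(y)\}}.$$

**Theorem 3.** *Suppose that $\max_i|\mu_i|\le B\sqrt{\log n}$, where $B\ge1$. There is a constant $C$, depending only on $B$, such that for every $X$ and $H$ the following hold with probability at least $1-C/\log n$. For all $y'<y$ in $[Y_{(1)},Y_{(n)}]$,*

$$\big|\{\hat H(y)-\hat H(y')\}-\{H(y)-H(y')\}\big|\le C\big\{\delta(y',y)^{1/2}+\delta(y',y)\big\},\tag{7}$$

*and $\|M(\hat z-z)\|^2\le C(\log n)^8$.*

The condition on $\mu$ accommodates effects drawn from sub-Gaussian distributions. The last assertion says that the whole vector of residuals is recovered with polylogarithmic total squared error.

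If $\max_i|\mu_i|\le B$, then $f(s)\ge N\varphi(|s|+B)$. For fixed $K$, the range of $z$ then contains $[-K,K]$ with probability tending to one. Consequently, whenever $N\ge(\log n)^9$,

$$\inf_{c\in\mathbb R}\ \sup_{y:\,|H(y)|\le K}|\hat H(y)-H(y)-c|=O_p\Big\{\frac{(\log n)^{9/2}}{\sqrt{n-p}}\Big\},\tag{8}$$

uniformly over designs and transformations.

### *3.3 Optimality of the rate*

**Theorem 4.** *Let $B>0$, $n\ge30$ and $N\ge9(\log n)^2/B^4$. For every design and every estimator of $H(1)-H(0)$, there are an increasing linear $H$ and a mean $\mu=X\beta$ with $\max_i|\mu_i|\le B$ under which the error is at least $1/(10\sqrt N)$ with probability at least $1/3$.*

Thus (8) is minimax up to its logarithmic factor for each individual design.

## 4 Examples

### *4.1 Unbalanced panels*

Consider the Box–Cox family with $\lambda=0$ and $\sigma=1$, for which $\mathrm E\psi_\lambda'(z_i)=\mu_i$. Give each unit its own effect. Suppose that half of the observations come from units observed twice, with mean $1$, and the rest from units observed four times, with mean $0$. The weights are $1/2$ and $3/4$, and $b_n=-1/10$. Maximum likelihood is therefore inconsistent, whereas (5) gives a root-$n$ consistent estimator.

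### *4.2 Worker and firm effects*

Regard each observation as an edge joining a worker to a firm. In the additive model, $N$ equals the number of edges minus the number of vertices plus the number of components. This is the number of independent cycles of the graph. By (8), a polylogarithmic number of cycles suffices to recover the scale on which the effects are additive. The degrees may be bounded, and the graph need not be connected.

### *4.3 Nearly saturated regressions*

Let $X$ be any matrix with $n-p$ of order $n^\alpha$, where $0<\alpha<1$. Every leverage may tend to one. Nevertheless, for bounded means, the minimax rate for $H$ is $n^{-\alpha/2}$ up to logarithms.

## 5 Conclusions and Discussion

In the normal transformation model, the incidental parameter bias can be removed exactly by weighting the Jacobian. A single convex program then estimates an arbitrary monotone transformation at essentially the rate determined by the residual degrees of freedom.

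Three limitations remain. The argument uses independent normal errors with a common variance, whereas the one-way panel methods cited in Section 1 permit more general errors. We have not optimized the logarithmic powers in Theorem 3. Finally, we have obtained a limiting distribution only for parametric families, and have shown efficiency only when $p=o(n)$.

## Appendix

**A1. Proof of Theorem 1.** Since $Mz=M\varepsilon$,

$$L(G)-L(H)=\frac12\|M\{\gamma(z)-z\}\|^2+\{\gamma(z)-z\}^tM\varepsilon-\sum_iw_i\log\gamma'(z_i).$$

By independence, the off-diagonal terms of the middle expression have mean zero. By integration by parts, the diagonal terms have total mean $\sum_iw_i\mathrm E\{\gamma'(z_i)-1\}$. This proves (4). Each $z_i$ has a positive density, so the right side vanishes exactly when $\gamma'\equiv1$. ∎

**A2. Proof of Theorem 2.** We first establish a law of large numbers. Let $A$ be symmetric with $\|A\|\le1$, and let $a,b,a',b'$ be exponentially bounded. The gradient of $a(z)^tAb(z)$ has coordinates

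$$a'(z_i)\{Ab(z)\}_i+b'(z_i)\{Aa(z)\}_i.$$

Write $\{Ab(z)\}_i=A_{ii}b(z_i)+R_i$. Then $R_i$ is independent of $z_i$, and $\sum_i\mathrm ER_i^2=O(n)$. The Gaussian Poincaré inequality therefore gives $\mathrm{Var}\{a(z)^tAb(z)\}=O(n)$.

This applies to $M$ and to $(M_{ij}^2)$, whose row sums are $w_i\le1$. Up to an additive term free of $\theta$, the criterion $L(H_\theta)$ is a sum of such forms and of independent terms. So are its first two derivatives and the functions of $\theta$ defining $\hat J$ and $\hat V$. Their Lipschitz constants in $\theta$ are at most $C\sum_ie^{C|z_i|}$, which has mean $O(n)$. A finite net shows that each differs from its mean by $o_p(n)$, uniformly on $\Theta$.

By (4),

$$\mathrm E\{L(H_\theta)-L(H)\}\ge N\int\rho\{\gamma_\theta'(x)\}\varphi(|x|+B)\,dx.$$

The integral is continuous in $\theta$ and positive for $\theta\ne\theta_0$. Hence $\hat\theta$ is consistent, and the assertions about $\hat J$ and $\hat V$ follow.

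The gradient of the criterion at $\theta_0$ is

$$W=\Psi^tM\varepsilon-\sum_iw_i\psi'(z_i).$$

Integration by parts gives $\mathrm EW=0$ and shows that the expected Hessian is $J_n$. For smooth vector fields $u$, Stein's second-moment identity states that

$$\mathrm E(\varepsilon^tu-\operatorname{div}u)^2=\mathrm E\|u\|^2+\mathrm E\operatorname{tr}\{(\nabla u)^2\}$$

(Stein, 1981; Bellec and Zhang, 2021). It gives $\mathrm{Var}(W)=V_n$.

For every vector $a$,

$$0\le\sum_{i,j}M_{ij}^2a_ia_j\le\sum_iw_ia_i^2,$$

so $V_n\preceq J_n=O(n)$. For a unit vector $t$, put $h=t^t\psi$. Then

$$t^tV_nt\ge\mathrm E\|Mh(z)\|^2\ge\sum_iw_i\mathrm{Var}\{h(z_i)\}\ge c'n,$$

by Assumption 1.3 and compactness in $t$ and $\mu_i$.

We use the following result of Chatterjee (2009, Theorem 2.2). If $\xi$ is a $C^2$ function of a standard normal vector with finite fourth moment, its total variation distance from the normal law with the same mean and variance is at most

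$$2\sqrt5\,(\mathrm E\|\nabla\xi\|^4)^{1/4}(\mathrm E\|\nabla^2\xi\|^4)^{1/4}/\mathrm{Var}(\xi),$$

where the Hessian is measured in operator norm. For $\xi=t^tW$,

$$(\nabla\xi)_i=\{Mh(z)\}_i+h'(z_i)(M\varepsilon)_i-w_ih''(z_i),$$

$$\nabla^2\xi=M\operatorname{diag}\{h'(z_i)\}+\operatorname{diag}\{h'(z_i)\}M+\operatorname{diag}\{h''(z_i)(M\varepsilon)_i-w_ih'''(z_i)\}.$$

The entries of these diagonal matrices have bounded eighth moments. The two factors in the bound are therefore $O(n^{1/2})$ and $O(n^{1/8})$, uniformly in $t$. Thus $V_n^{-1/2}W\to N(0,I_d)$, and a Taylor expansion of the gradient proves (i).

For (ii), the score for $\theta$ is $-\{\Psi^t\varepsilon-\sum_i\psi'(z_i)\}$. Removing its projection on $X^t\varepsilon$ leaves the information

$$(\mathrm E\Psi)^tM(\mathrm E\Psi)+\sum_i\big[\mathrm{Var}\{\psi(z_i)\}+\mathrm E\psi'(z_i)\psi'(z_i)^t\big].$$

The matrix $J_n$ is the same expression with the $i$th summand multiplied by $w_i$, and $\sum_i(1-w_i)=p$. Also $J_n-V_n=O(p)$, because $\sum_{i\ne j}M_{ij}^2=\sum_iw_i(1-w_i)\le p$.

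For (iii), the derivative at $\lambda_0$ of the negative profile log-likelihood, divided by $n$, is

$$\frac{\psi_\lambda(z)^tM\varepsilon}{\|M\varepsilon\|^2}-\frac1n\sum_i\psi_\lambda'(z_i)=b_n+o_p(1).$$

By the law of large numbers above, its derivative is $O_p(1)$ uniformly near $\lambda_0$. A consistent sequence of zeros can therefore exist only if $b_n\to0$. ∎

**A3. Proof of Theorem 3.** Constants denoted by $C$ depend only on $B$, and we may assume that $n$ is large. We use two standard inequalities from Boucheron et al. (2013).

- *Bernstein's inequality.* A sum of independent variables bounded by $K$, with total variance at most $v$, lies within $C(\sqrt{v\ell}+K\ell)$ of its mean with probability at least $1-n^{-6}$.
- *Convex concentration* (their Theorem 6.10). A convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.

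Put

$$a=(B+3)\sqrt\ell,\qquad m=\lceil41B^2\ell\rceil,\qquad D=f+\eta,\qquad\chi_i(s)=\mathbf 1\{z_i>s\}-\Phi(\mu_i-s).$$

Since $\Phi(t)\Phi(-t)\le2\varphi(t)$,

$$\mathrm E\|M\chi(s)\|^2=\sum_iw_i\mathrm E\chi_i(s)^2\le2f(s).\tag{9}$$

Also $|f'|\le2af$ on $[-a,a]$.

The Fourier representation of $\varphi$ gives $\sup|\varphi^{(m)}|\le(2^mm!)^{1/2}$. Hence the Taylor polynomial of degree $m$ approximates $\Phi$, on any interval of radius $R=B\sqrt\ell$, with error at most

$$R(2eR^2/m)^{m/2}\le n^{-3}.\tag{10}$$

Outside an event of probability $C/n^2$, we have $\max_i|\varepsilon_i|\le\sqrt{6\ell}$, all $z_i$ lie in $(-a,a)$, and no two are within $n^{-4}$ of each other. We work on this event and on those introduced below. All moments are calculated under the original, unconditional law.

*Step 1: tail sums of residuals.* Enlarge the column space of $X$ by the vectors $(\mu_i^r)_i$ for $r\le m$. Let $M_0$ be the projection onto the orthogonal complement of the enlarged space. It is used only in the proof. Then $M-M_0$ is a projection of rank at most $m+1$. Define

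$$u=M_0\varepsilon,\qquad U(s)=\eta+\sum_i\mathbf 1\{z_i>s\}u_i.$$

We claim that, with probability at least $1-C/n$,

$$|U(s)-D(s)|\le C\ell^{3/4}D(s)^{1/2}\le D(s)/2\qquad(|s|\le a).\tag{11}$$

Fix $s$. By (10), $|\sum_i\Phi(\mu_i-s)u_i|\le n^{-5/2}\|\varepsilon\|\le1$. It remains to treat $\chi(s)^tM_0\varepsilon$.

The diagonal part of this form has mean $\sum_i(M_0)_{ii}\varphi(s-\mu_i)$, which is within $m+1$ of $f(s)$. With $t=s-\mu_i$,

$$\mathrm E\{\chi_i(s)^2\varepsilon_i^2\}\le(|t|+4)\varphi(t),$$

so the sum of the second moments of its terms is at most $Caf(s)$. Truncating the errors at $\sqrt{6\ell}$ changes the mean by at most one. Bernstein's inequality then bounds the deviation of the diagonal part from $f(s)$ by $C\{\ell^{3/4}f(s)^{1/2}+\ell^{3/2}\}$.

For the off-diagonal part we use the usual decoupling by a random subset. That part is four times the average, over all $A\subset\{1,\ldots,n\}$, of

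$$\sum_{i\in A,\,j\notin A}(M_0)_{ij}\chi_i(s)\varepsilon_j.$$

Let $\chi_A$ be $\chi(s)$ with its coordinates outside $A$ set to zero. Given $(z_i)_{i\in A}$, the last sum is centered normal with variance at most $\|M_0\chi_A\|^2$. By (9) and convex concentration, the $L^q$ norm of $\|M_0\chi_A\|$ is at most $\sqrt{2f(s)}+C\sqrt q$. The off-diagonal part thus has $L^q$ norm at most $C\{\sqrt{qf(s)}+q\}$. Take $q=\lceil6\ell\rceil$ and apply Markov's inequality.

These bounds prove the first inequality of (11) simultaneously on a grid of mesh at most $n^{-4}$ with at most $n^5$ points. Each cell contains at most one $z_i$. On that cell, $U$ takes only its two endpoint values and $D$ varies by at most one. This extends the bound to all $s$. The second inequality follows from $D\ge\ell^2$.

*Step 2: rewriting the criterion.* Write $\omega_k=w_{(k)}$ and $U_k=U(z_{(k)})>0$. Since $Mu=u$ and $\sum_iu_i=0$, summation by parts gives

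$$x^tu=\sum_kg_k(x)(U_k-\eta).$$

Consequently $F(x)$ differs by a term free of $x$ from

$$\mathcal F(x)=\frac12\|Mx-u\|^2+\sum_{k<n}\omega_k\rho\{r_k(x)\},\qquad r_k(x)=\frac{g_k(x)U_k}{\omega_k}.\tag{12}$$

Both terms are nonnegative. In Steps 3–5 we construct an ordered vector $\tilde x$ with $\mathcal F(\tilde x)\le C\ell^8$.

*Step 3: a comparison vector.* Divide $[-a,a)$ into $\lceil2a^2\rceil\le C\ell$ half-open blocks of common length $b\le1/a$. On each block, $f$ varies by a factor of at most $e^2$. Put $N_I=\int_If$. Call a block $I$ *heavy* if $N_I\ge\ell^6$, and *light* otherwise. On a heavy block, $f\ge N_I$ for large $n$. By Bernstein's inequality, every block satisfies

$$\sum_{j:\,z_j\in I}w_j\le C(N_I+\ell).\tag{13}$$

On a heavy block, let $\lambda_I$ be Lebesgue measure, and let $\nu_I$ put mass $w_j/f(z_j)$ at each $z_j\in I$. Then $\mathrm E\nu_I=\lambda_I$. We reweight $\nu_I$ so that it integrates polynomials exactly, using a Gram matrix argument like that of Cohen et al. (2013).

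Let $Q_0=1,Q_1,\ldots,Q_m$ be the Legendre polynomials orthonormal for $\lambda_I/b$. They satisfy $|Q_r|\le\sqrt{2r+1}$ on $I$. Define

$$\Gamma_{rr'}=b^{-1}\int Q_rQ_{r'}\,d\nu_I.$$

This has mean $\mathbf 1\{r=r'\}$. Its summands and its variance are both bounded by $C\ell/N_I$. Bernstein's inequality shows that, in all heavy blocks simultaneously, every entry of $\Gamma$ is within $C\ell/\sqrt{N_I}$ of its mean. In particular, $\Gamma$ is within $1/2$ of the identity in operator norm.

Let $e_0=(1,0,\ldots,0)^t$, $c=\Gamma^{-1}e_0-e_0$ and $h=\sum_rc_rQ_r$. Then

$$\|c\|\le C\ell^{3/2}N_I^{-1/2},\qquad\sup_I|h|\le(m+1)\|c\|\le C\ell^{5/2}N_I^{-1/2}\le1/4.\tag{14}$$

The measure $\tau_I=(1+h)\nu_I$ is positive. Since $\Gamma(e_0+c)=e_0$, it agrees with $\lambda_I$ on polynomials of degree at most $m$.

Let $\tau$ equal $\tau_I$ on heavy blocks and Lebesgue measure on light blocks. Define

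$$\tilde x_i=-a+\tau([-a,z_i))+\zeta_i,$$

where $\zeta_{(1)}=0$ and $g_k(\zeta)=\omega_k/n^2$. The vector $\tilde x$ has positive spacings, and $\|\zeta\|\le1$.

*Step 4: the quadratic term.* We have

$$\tilde x_i-z_i-\zeta_i=\sum_{I\ \mathrm{heavy}}\int\{\Phi(\mu_i-s)+\chi_i(s)\}\,d(\tau_I-\lambda_I)(s).$$

By (10) and polynomial exactness, the terms containing $\Phi$ form a vector of norm at most one. For the remaining terms, write

$$\tau_I-\lambda_I=(1+h)(\nu_I-\lambda_I)+h\lambda_I,$$

and put

$$A_{I,r}=M\int\chi Q_r\,d(\nu_I-\lambda_I),\qquad A'_{I,r}=M\int\chi Q_r\,d\lambda_I.$$

The Cauchy–Schwarz inequality and (9) give $\mathrm E\|A'_{I,r}\|^2\le2bN_I$.

To bound $A_{I,r}$, let $q=Q_r\mathbf 1_I/f$, and let $M_i$ be the $i$th column of $M$, so that $\|M_i\|^2=w_i$. Then $A_{I,r}=\sum_{i,j}k_{ij}M_i$, where

$$k_{ij}=w_j\Big\{\chi_i(z_j)q(z_j)-\int\chi_i(s)q(s)\varphi(s-\mu_j)\,ds\Big\}.$$

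For $i\ne j$, the variable $k_{ij}$ depends only on $(z_i,z_j)$ and has conditional mean zero given either one. Terms belonging to different unordered pairs are therefore orthogonal. By (9),

$$\mathrm E\Big\|\sum_{i\ne j}k_{ij}M_i\Big\|^2\le2\sum_{i\ne j}w_i\mathrm Ek_{ij}^2\le4\int q^2f^2=4b.$$

For the diagonal terms, $\|M\|\le1$ and $|\chi_i|\le1$ give

$$\mathrm E\Big\|\sum_ik_{ii}M_i\Big\|^2\le\sum_i\mathrm Ek_{ii}^2\le4\int q^2f\le4b.$$

Hence $\mathrm E\|A_{I,r}\|^2\le16b$. By (14),

$$\|M(\tilde x-z)\|\le2+C\sum_{I\ \mathrm{heavy}}\Big\{\Big(\sum_r\|A_{I,r}\|^2\Big)^{1/2}+\frac{\ell^{3/2}}{\sqrt{N_I}}\Big(\sum_r\|A'_{I,r}\|^2\Big)^{1/2}\Big\}.$$

The right side has mean at most $C\ell^3$. Also, $\|Mz-u\|^2=\|(M-M_0)\varepsilon\|^2$ has mean at most $m+1$. By Markov's inequality, outside an event of probability $C/\ell$,

$$\|M(\tilde x-z)\|\le\ell^4,\qquad\|Mz-u\|\le\ell.\tag{15}$$

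*Step 5: the spacing term.* Let $\Lambda_k$ be the length of the light part of $[z_{(k)},z_{(k+1)})$, and put

$$t_k=U_k(\Lambda_k+\omega_k/n^2)/\omega_k.$$

The function $U$ equals $U_k$ throughout that interval. Thus (11) gives

$$\sum_k\omega_kt_k\le2\int_{\mathrm{light}}D+C\le C\ell^7.$$

If $z_{(k)}$ lies in a light block, then $r_k(\tilde x)=t_k\ge n^{-2}$, so $\rho\{r_k(\tilde x)\}\le t_k+2\ell$. By (13), such observations have total weight at most $C\ell^7$.

If $z_{(k)}$ lies in a heavy block $I$, then $r_k(\tilde x)=r_k^0+t_k$, where

$$r_k^0=\{1+h(z_{(k)})\}\,U_k/f(z_{(k)}).$$

By (11) and (14), $|r_k^0-1|\le C\ell^{5/2}N_I^{-1/2}\le1/2$. Since $\rho'\le1$ and $\rho(r)\le(r-1)^2$ for $r\ge1/2$,

$$\rho\{r_k(\tilde x)\}\le t_k+C\ell^5/N_I.$$

Summing these bounds with (13), and then using (15), yields

$$\mathcal F(\hat z)\le\mathcal F(\tilde x)\le C\ell^8.\tag{16}$$

Together with (15), this proves $\|M(\hat z-z)\|^2\le C\ell^8$.

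*Step 6: increments of the estimator.* For $-a\le s'<s\le a$, put

$$d_*=\min_{[s',s]}D,\qquad T(s',s)=\sum_{j:\,s'\le z_j<s}\frac{w_j}{D(z_j)}.$$

This sum has mean $\int_{s'}^sf/D$, variance at most $2a/d_*$, and summands at most $1/d_*$. Apply Bernstein's inequality to endpoints on a grid of mesh at most $1/n$. Extend the bound to all endpoints by monotonicity and $|D'|\le2aD$. Since $f/D=1-\eta/D$, we obtain, with probability at least $1-C/n$,

$$|T(s',s)-(s-s')|\le C\Big(\sqrt{\frac{a\ell}{d_*}}+\frac{a\eta}{d_*}\Big)\tag{17}$$

for all $s'<s$. In particular, $T(s',s)\le Ca$.

Now take $s'=H(y')$ and $s=H(y)$, with $y'<y$ in the range of the data. Write $\hat r_k=r_k(\hat z)$ and $D_k=D(z_{(k)})$. With sums restricted to $s'\le z_{(k)}<s$,

$$\hat H(y)-\hat H(y')-T(s',s)=\sum_k\frac{\omega_k}{U_k}(\hat r_k-1)+\sum_k\omega_k\frac{D_k-U_k}{U_kD_k}.$$

By (11), the second sum has absolute value at most $C\ell^{3/4}a/\sqrt{d_*}$.

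For the first sum, the inequality $\rho(r)\ge(r-1)^2/\{2\max(r,1)\}$ implies

$$|r-1|\le\sqrt{2\rho(r)}+2\rho(r).$$

By (11), (16) and the Cauchy–Schwarz inequality, the first sum has absolute value at most

$$C\Big\{\sqrt{\frac{\ell^8T(s',s)}{d_*}}+\frac{\ell^8}{d_*}\Big\}.$$

Combining these bounds with (17) and $a\le C\sqrt\ell$ proves (7). ∎

**A4. Proof of Theorem 4.** Put

$$t=\frac1{4\sqrt N},\qquad v_1=\frac{B^2}{4\ell},\qquad v_2=\frac{1+v_1}{(1+t)^2}-1.$$

The condition on $N$ gives $3t\le v_1$, so $0\le v_2\le v_1$. Take $H_1(y)=y$ and $H_2(y)=y/(1+t)$. Under $H_j$, draw $\mu$ from $N\{0,v_j(I_n-M)\}$. Under either prior, $\max_i|\mu_i|>B$ has probability at most $2/n$.

The two marginal laws of $Y$ are centered normal, with covariance matrices

$$(1+v_1)(I_n-M)+M\quad\text{and}\quad(1+v_1)(I_n-M)+(1+t)^2M.$$

Their Kullback–Leibler divergence is

$$\frac N2\{(1+t)^{-2}-1+2\log(1+t)\}\le Nt^2=\frac1{16}.$$

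By Pinsker's inequality, their total variation distance is less than $0.18$. The two values of $H(1)-H(0)$ differ by $t/(1+t)\ge1/(5\sqrt N)$. Under one of the two laws, any estimator therefore has error at least $1/(10\sqrt N)$ with probability at least $0.41$. Removing the prior mass outside $\{\max_i|\mu_i|\le B\}$ leaves at least $0.41-2/n>1/3$. Some $\mu$ in that set has the asserted property. ∎
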